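\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\at}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Thin cycles in the branching complex of a higher dimensional
automaton are boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Gaucher's thin elements conjecture for the branching and
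merging homology of the free strict $\omega$-category on an arbitrary
precubical or globular set. As a corollary, the branching homology of a
higher dimensional automaton is the homology of the links of its
vertices. The proof lifts each cell along a covering morphism from a
loop-free complex, where its factorisations can be listed. We also show
that the companion conjecture for globular homology is false, and
identify that homology with the homology of the spaces of directed
paths.
\end{abstract}

\section*{Introduction}

A higher dimensional automaton is a precubical set $K$, in which an
$n$-cube stands for $n$ actions running at once. Pratt \cite{Pratt}
proposed to describe its executions, and the deformations between them,
by the free strict $\omega$-category
\[
 \bF K=\int^n K_n\times I^n ,
\]
where $I^n$ is the free $\omega$-category on the $n$-cube. In the papers
\cite{G1,G2,G3,G4} Gaucher developed three homology theories for
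$\omega$-categories of this kind. Branching homology detects the places
where executions separate, merging homology those where they meet, and
globular homology the holes which they must go round. These theories
refine a construction of Goubault \cite{Gou} by using singular cubes
$I^n\to\bF K$ in place of the cubes of $K$.

The price is that the chain complexes are very large. A finite automaton
with at least one edge has singular cubes in all degrees of its
branching complex. Most of them are \emph{thin}: as for the thin
elements of Brown and Higgins \cite{BH}, the interior of the cube is
sent to a cell of lower dimension. The \emph{thin elements conjecture}
says that these cubes create no homology. Precisely, if an
$\omega$-category is free on a precubical set or on a globular set, then
a cycle of its branching complex which is a linear combination of thin
cubes should be a boundary, and factoring out the thin cubes should not
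change the homology. It appears in \cite[Conjecture 9.2]{G1} and
\cite[Conjecture 3.3, Proposition 3.2]{G2}, and is restated in
\cite[Conjectures 1.1, 1.2]{G4}; numbers refer to the arXiv versions.
Gaucher calculated some examples, and studied the quotient complex by
folding operators \cite{G2}. To our knowledge the conjecture has
remained open.

We prove it in Theorem \ref{thm:main}, with no restriction on size,
dimension or directed loops. Along the way we show that the quotient by
thin cubes is isomorphic to Gaucher's formal branching complex, even
without freeness (Theorem \ref{thm:compare}). The analogous conjecture
for globular homology, \cite[Conjecture 9.5]{G3}, has a small
counterexample. Section \ref{sec:glob} gives this, and the calculation
which replaces the conjecture. We do not consider the further
conjectures of \cite{G4}.

The method is suggested by the proof of Brown and Street \cite{BS} that a
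tensor product of covering morphisms of crossed complexes is a covering
morphism. They too need the elements of an object known only by
generators and relations. They write it as a coend of cubes, identify
this coend with a covering which is constructed directly, and then
deduce a homological statement from the universal covers. We do the same
for $\bF K$. Without inverses, a covering morphism should be one which
lifts factorisations uniquely, and the place of the universal cover is
taken by one loop-free complex for each cell (Theorem \ref{thm:unfold}).

The facts we need on loop-free complexes have close antecedents. The
total order on a pasting diagram, its behaviour under gluing, and the
frame dimension go back to Steiner \cite{St93} and are developed by
Hadzihasanovic \cite{Had}. Shapes of cells are also studied by Henry
\cite{Hen}. Contractible posets of decompositions underlie the
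$(\infty,n)$-categorical pasting theorems of Campion \cite{Cam} and
Chanavat \cite{Cha}, which are the closest earlier work to Sections
\ref{sec:cov} and \ref{sec:fact}. We prove the forms we need directly
from Steiner's theory of chain complexes with bases \cite{St04}.

The remaining step is to bring these facts to bear on singular cubes. We
replace the branching complex by a complex of rectangular arrays of
cells, using acyclic models; this is a pointed and cubical relative of
the comparison of nerves by Ara and Maltsiniotis \cite{AM}. The arrays
with a given composite form a tensor product of complexes, one for each
direction, and one of the factors is acyclic unless the composite is a
generator.

\section{Steiner complexes}\label{sec:steiner}

All $\omega$-categories are strict and globular. A cell is identified
with the identities on it, and its \emph{dimension} is the least $n$ for
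which it is an $n$-cell. Cells of dimension $0$ are \emph{objects}. The
composite $a*_kb$ is defined when $t_ka=s_kb$.

We recall the definitions of \cite{St04}. An \emph{augmented directed
complex} $U$ is a chain complex of abelian groups in degrees $\geq0$,
with an augmentation $\eps$ and with a submonoid of \emph{non-negative}
chains in each degree. Morphisms preserve all this structure. We put
$\eps=0$ in positive degrees. The cells of the $\omega$-category $\nu U$
are the tables $u=(u_i^-,u_i^+)_{i\geq0}$ of non-negative chains, almost
all zero, with
\[
 du_{i+1}^\pm=u_i^+-u_i^-,\qquad \eps u_0^\pm=1 .
\]
The cells $s_ku$ and $t_ku$ agree with $u$ below degree $k$, vanish above
it, and in degree $k$ have both entries equal to $u_k^-$, respectively
$u_k^+$. Composition is $a*_kb=a+b-t_ka$. If $\dim u\leq n$ we write
$u_n$ for $u_n^-=u_n^+$.

Suppose that $U$ has a basis which generates the non-negative chains. By
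an \emph{element} of $U$ we always mean a basis element, and $|b|$ is its
degree. For a chain $z$ we write $p\in z$ if $p$ has non-zero coefficient
in $z$, and $dz=d^+z-d^-z$ with $d^\pm z$ non-negative and disjoint. The
\emph{atom} $\at b$ is the table with $b$ in degree $|b|$, zero above, and
$\at b_i^\pm=d^\pm\at b_{i+1}^\pm$ below. Let $\prec$ be the transitive
relation generated by
\[
 p\prec b\quad(p\in d^-b),\qquad b\prec p\quad(p\in d^+b).
\]
We call $U$ a \emph{Steiner complex} if all atoms are cells and $\prec$
has no cycles; in \cite{St04} the basis is then called unital and strongly
loop-free. In this case $d^\pm b\neq0$ when $|b|>0$. Also, for $i<|b|$ the
elements of $\at b_i^-$ precede $b$ and those of $\at b_i^+$ follow $b$.

\begin{thm}[Steiner \cite{St04}]\label{thm:steiner}
If $U$ is a Steiner complex, then $\nu U$ is freely generated by its atoms,
and for every augmented directed complex $V$ the $\omega$-functors
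$\nu U\to\nu V$ correspond bijectively to the morphisms $U\to V$. Tensor
products of Steiner complexes are Steiner complexes.
\end{thm}

Examples are the chain complexes of the globes, of the simplices
$\Delta^n$, and of the cubes $\square^n=(\square^1)^{\otimes n}$. Here
$\square^1$ has vertices $(-),(+)$ and an edge $e$ with $de=(+)-(-)$, and
$I^n=\nu\square^n$.

A \emph{subcomplex} is always spanned by basis elements. We write $\cl z$
for the least subcomplex containing a chain $z$, and $\supp u$ for the least
one containing all entries of a cell $u$. Thus
$\supp(a*_kb)=\supp a\cup\supp b$.

Let $u$ be a cell of dimension $n\geq1$ in a Steiner complex. A set $D$ of
elements of $u_n$ is \emph{initial} if it contains each element of $u_n$
which precedes one of its members. We use the same letter for the
corresponding part of the chain $u_n$. Then
\begin{equation}\label{eq:slice}
 u_{n-1}^-+dD=u_{n-1}^+-d(u_n-D)
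\end{equation}
is non-negative, since a negative coefficient at $p$ would give
$y\prec p\prec x$ with $x\in D$ and $y\in u_n-D$. So \eqref{eq:slice} is the
top entry of an $(n-1)$-cell $w_D$ whose lower entries are those of $u$. We
call $w_D$ a \emph{slice} of $u$. If $x\notin D$ and both $D$ and
$D\cup\{x\}$ are initial, then the elements of $d^-x$ occur in the first
slice and those of $d^+x$ in the second. It follows that every element of
$\supp u$ of degree less than $n$ lies in the support of a slice, and that
\begin{equation}\label{eq:lost}
 \supp w_D\setminus\supp w_{D\cup\{x\}}\subseteq\cl d^-x\setminus\cl d^+x .
\end{equation}

\begin{lem}\label{lem:basic}
Let $u$ be a cell of dimension $n$ in a Steiner complex, and $U=\supp u$.
\begin{enumerate}
\item[\rm(i)] All coefficients in $u$ are $0$ or $1$.
\item[\rm(ii)] An element of degree $n-1$ lies in $d^-x$ for at most one
$x\in U$.
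\item[\rm(iii)] If $y\in U$ has degree $i+1$ and $p\in d^\pm y$, then
$p\notin u_i^\mp$.
\item[\rm(iv)] For $i<n$ the chains $u_i^-,u_i^+$ are non-zero and distinct.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (i)--(iii) by induction on $n$, the case $n=0$ being clear. For (i)
it is enough to consider $u_n$. Let $x$ have coefficient $m>0$ there, and let
$D$ consist of the elements of $u_n$ preceding $x$. The top entry of $w_D$ is
at least $m\,d^-x$, so $m=1$.

Now let $|p|=n-1$, and let $D$ consist of the elements of $u_n$ preceding
$p$. It contains every $x\in u_n$ with $p\in d^+x$, and none with
$p\in d^-x$. The coefficient of $p$ on either side of \eqref{eq:slice} is at
most $1$. This gives (ii), and (iii) for $i=n-1$. For smaller $i$, apply
(iii) to a slice whose support contains $y$.

For (iv), let $z\neq0$ be a non-negative chain of positive degree. If $x$ is
minimal in $z$ for $\prec$, then $d^-x$ suffers no cancellation in $dz$. So
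$d^-z\neq0$, and similarly $d^+z\neq0$. Now use downward induction on $i$.
\end{proof}

\begin{prop}[compare \cite{St93}]\label{prop:total}
If a Steiner complex $U$ is the support of a cell $u$, then $\prec$ is a
total order on $U$.
\end{prop}

\begin{proof}
We first show, by induction on $|x|$, that
\begin{equation}\label{eq:before}
 p\in\cl d^-x\setminus\cl d^+x\quad\text{implies}\quad p\prec x .
\end{equation}
This is clear if $p\in d^-x$. Otherwise $p$ lies in the support of a slice of
$s_{|x|-1}\at x$. It is not in the support of the last slice, which is
contained in $\cl d^+x$. Enlarging the initial set one element at a time and
using \eqref{eq:lost}, we find $x'\in d^-x$ with
$p\in\cl d^-x'\setminus\cl d^+x'$. So $p\prec x'\prec x$. Replacing $d$ by
$-d$ gives the duals of \eqref{eq:lost} and \eqref{eq:before}.

We now use induction on $n=\dim u$. If $n=0$ then $U$ is one vertex. Let
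$n\geq1$, and let $p,q$ have degree less than $n$. Choose initial sets $D,E$
with $p\in\supp w_D$ and $q\in\supp w_E$, and with symmetric difference as
small as possible. If $D=E$ then $p,q$ are comparable by induction. Otherwise
we may suppose $E\setminus D$ is non-empty. Choose $x\preceq y$ with $x$
minimal and $y$ maximal in $E\setminus D$. The sets $D\cup\{x\}$ and
$E\setminus\{y\}$ are initial, and the supports of their slices omit $p$ and
$q$ respectively. By \eqref{eq:lost}, \eqref{eq:before} and their duals,
$p\prec x\preceq y\prec q$.

Next let $|x|=n$, and let $p$ be the greatest element of $d^-x$. We claim that
$p\prec q$ implies $x\preceq q$. By Lemma \ref{lem:basic}(ii), a sequence of
generating relations from $p$ to $q$ goes first either to $x$ or to some
$r\in d^+p$. In the second case the choice of $p$ shows that $r\notin d^-p'$
for all $p'\in d^-x$. So $r$ has positive coefficient in $dd^-x=dd^+x$, whence
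$x\prec r$. This proves the claim, and so $x$ is comparable with everything
which is comparable with $p$. Thus each element of degree $n$ is comparable
with each element of lower degree. In particular it is comparable with $p$,
and therefore with $x$.
\end{proof}

\section{Shapes and covering morphisms}\label{sec:cov}

A morphism $f$ of Steiner complexes is \emph{cellular} if it takes elements to
elements and $fd^\pm b=d^\pm fb$. It then preserves $\prec$.

\begin{Def}
A \emph{shape} is a pair $(U,u)$ in which $U$ is a Steiner complex and $u$ is
a cell of $\nu U$ with $\supp u=U$.
\end{Def}

By Proposition \ref{prop:total}, a cellular map from a shape to a Steiner
complex is injective, and there is at most one isomorphism between two shapes.

\begin{lem}\label{lem:glue}
{\rm(i)} Let $(U,a)$ and $(V,b)$ be shapes such that $(\supp t_ka,t_ka)$ and
$(\supp s_kb,s_kb)$ are isomorphic, and identify these two supports with one
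complex $W$. Then $(U\cup_WV,\,a*_kb)$ is a shape.

{\rm(ii)} If $a*_kb$ is defined in any Steiner complex, then
$\supp a\cap\supp b=\supp t_ka$.
\end{lem}

\begin{proof}
For (i) we need only exclude cycles for $\prec$. A cycle would break into
paths, each lying in $U$ or in $V$ and having its ends in $W$. Since $W$ is
totally ordered by its own relation, each such path goes strictly upwards in
the order of $W$. This is impossible. For (ii), the shape obtained by gluing
$\supp a$ to $\supp b$ has a cellular map to the given complex, and this map
must be injective.
\end{proof}

Let $\sA$ be a skeleton of the category of Steiner complexes of the form
$\cl b$, for an element $b$, and cellular maps. An \emph{$\sA$-set} is a
presheaf $K$ on $\sA$, and we put
\[
 \bF K=\int^{A\in\sA}K(A)\times\nu A .
\]
The maps in $\sA$ with target a cube are exactly the inclusions of its faces.
So precubical sets are the $\sA$-sets which are empty away from the cubes, and
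for them $\bF K$ is as in the Introduction. The same applies to globular sets
and to semi-simplicial sets.

A Steiner complex $U$ gives the $\sA$-set of cellular maps $A\to U$, and these
maps correspond to the elements of $U$. By the freeness in Theorem
\ref{thm:steiner}, an $\omega$-functor on $\nu U$ is the same as a compatible
family of $\omega$-functors on the $\nu(\cl b)$. Hence $\bF U=\nu U$. The
gluing in Lemma \ref{lem:glue} is a pushout of $\sA$-sets.

\begin{Def}
An $\omega$-functor $f\colon\widetilde C\to C$ is a \emph{covering morphism}
if, whenever $f(c)=a*_kb$, there is a unique factorisation
$c=\tilde a*_k\tilde b$ with $f(\tilde a)=a$ and $f(\tilde b)=b$.
\end{Def}

These are the discrete Conduch\'e $\omega$-functors of \cite{Gue}. For
groupoids they are the usual covering morphisms.

\begin{thm}\label{thm:unfold}
Let $K$ be an $\sA$-set. Each cell of $\bF K$ is $\bF f(u)$ for a shape
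$(U,u)$ and a map $f\colon U\to K$, and the triple $(U,u,f)$ is unique up to
unique isomorphism. Further, $\bF$ takes every map of $\sA$-sets to a covering
morphism which preserves dimensions.
\end{thm}

\begin{proof}
Let $MK$ be the set of isomorphism classes of triples $(U,u,f)$. Define sources
and targets by restriction to supports, and composition by the gluing of Lemma
\ref{lem:glue}(i). For a Steiner complex $V$ and a map $g\colon V\to K$, the
function
\[
 \sigma_g\colon\nu V\to MK,\qquad u\mapsto(\supp u,\;u,\;g|_{\supp u})
\]
preserves these operations, by Lemma \ref{lem:glue}(ii).

The cells in any instance of an $\omega$-category axiom lift together, as
composable cells, along one $\sigma_g$. For a composable pair or triple we glue
once or twice. For the interchange law applied to $(a*_ka')*_j(b*_kb')$, with
$j<k$, we glue in the order shown by the brackets. Hence $MK$ is an
$\omega$-category.

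The $\sigma_g$ with $V\in\sA$ define $\sigma\colon\bF K\to MK$. For general $V$
we have $\sigma\circ\bF g=\sigma_g$, since the two sides agree on each
$\nu(\cl b)$. Define $\tau\colon MK\to\bF K$ by $\tau(U,u,f)=\bF f(u)$. Then
$\tau\sigma_g=\bF g$, so $\tau$ is an $\omega$-functor. The two equations give
$\tau\sigma=1$ and $\sigma\tau=1$.

Finally let $g\colon K\to K'$. A factorisation of $(U,u,gf)$ expresses $U$, by
a unique isomorphism, as a gluing of two shapes. Its only lift is obtained by
restricting $f$ to them. The dimension of $(U,u,f)$ is that of $u$.
\end{proof}

We call $(U,u)$ the \emph{shape of} $c=\bF f(u)$, and the number of elements of
$U$ the \emph{size} of $c$. The cells for which $u$ is an atom correspond to
the members of $K$, and are called \emph{generators}. The covering morphism
$\nu U\to\bF K$ identifies the factorisations of $c$ with those of $u$.

\section{Factorisations and grids}\label{sec:fact}

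Fix a shape $(U,u)$, and let $U_{>k}$ be its set of elements of degree greater
than $k$. Let $L_k=L_k(u)$ be the set of those $S\subseteq U_{>k}$ such that
\begin{enumerate}
\item[(a)] if $p\in dy$ and $|p|>k$, then $p\in S$ if and only if $y\in S$;
\item[(b)] if $x\in S$ has degree $k+1$, and $d^-x$ and $d^+y$ have an element
in common, then $y\in S$.
\end{enumerate}
This set contains $\emptyset$ and $U_{>k}$, and is closed under union and
intersection. We write $L_k^\circ$ for the poset
$L_k\setminus\{\emptyset,U_{>k}\}$. For $S$ satisfying (a), let $\pi_S$ be the
projection onto the span of $S$, and put
\begin{equation}\label{eq:zS}
 z_S=u_k^-+d\pi_Su_{k+1}^-=u_k^+-d(1-\pi_S)u_{k+1}^- .
\end{equation}

\begin{prop}\label{prop:cuts}
A set $S$ satisfying {\rm(a)} belongs to $L_k$ if and only if $z_S\geq0$. For
$r\geq1$, the factorisations $u=a_1*_k\dots*_ka_r$ correspond bijectively to
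the sequences $\emptyset=S_0\subseteq\dots\subseteq S_r=U_{>k}$ in $L_k$, by
$S_i\setminus S_{i-1}=(\supp a_i)_{>k}$. For such a factorisation and $j>k$,
restriction gives $L_j(u)\cong\prod_iL_j(a_i)$.
\end{prop}

\begin{proof}
Let $u=a*_kb$ and $S=(\supp a)_{>k}$. By Lemma \ref{lem:glue}(ii) the
complement of $S$ is $(\supp b)_{>k}$, and this gives (a). If (b) failed, the
common element would lie in $\supp a\cap\supp b$, so in $a_k^+$, contrary to
Lemma \ref{lem:basic}(iii) for $a$. Above degree $k$ the entries of $a$ are
the $\pi_Su_i^\pm$, and $a_k^+=z_S$. So $S$ determines $a$ and $b$.

Conversely let $S$ satisfy (a). Condition (b) implies $z_S\geq0$, by the two
expressions in \eqref{eq:zS}. By (a), $\pi_S$ commutes with $d$ on chains of
degree at least $k+2$. So if $z_S\geq0$, the formulae just given define cells
$a,b$ with $u=a*_kb$ and $(\supp a)_{>k}=S$. This proves the first statement
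and the case $r=2$. For general $r$, the factor $a_i$ has the entries of
$\pi_{S_i\setminus S_{i-1}}u$ above degree $k$, and $(z_{S_{i-1}},z_{S_i})$ in
degree $k$.

The conditions defining $L_j$ involve only incidences between elements of
degree at least $j$. For $j>k$ there are none between different sets
$S_i\setminus S_{i-1}$, and the last statement follows.
\end{proof}

A \emph{facet} of $U$ is an element which lies in no $dy$. The \emph{frame
dimension} of $U$ is the greatest degree of an element of $\cl x\cap\cl y$ for
distinct facets $x,y$, or $-1$ if there is no such element.

\begin{prop}\label{prop:frame}
Let $U$ have frame dimension $k$. If $k=-1$ then $u$ is an atom, and if $k=0$
then $u$ is a $*_0$-composite of atoms. If $k\geq0$ then $L_k^\circ$ is
contractible.
\end{prop}

\begin{proof}
The sets $(\cl x)_{>k}$, for facets $x$ of degree greater than $k$, partition
$U_{>k}$, and each satisfies (a). Write $\pi_x$ for the corresponding
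projection. We claim that
\[
 \pi_xu_i^\pm=\at x_i^\pm\qquad(k<i\leq|x|).
\]
Let $i=|x|$. The facet $x$ occurs in one of $u_i^\pm$, and not in their
difference, so it occurs in both, with coefficient $1$. For smaller $i$,
downward induction gives $\pi_xu_i^+-\pi_xu_i^-=\at x_i^+-\at x_i^-$. The two
chains on the left are disjoint by Lemma \ref{lem:basic}(iii), and the claim
follows. If $k=-1$, then $\eps u_0^\pm=1$ shows that there is only one facet
$x$, and $u=\at x$.

Let $k\geq0$. For a facet $x$ of degree greater than $k$, let $S(x)$ be the
union of the $(\cl x')_{>k}$ over the facets $x'\preceq x$. By the claim, a
negative coefficient of $z_{S(x)}$ at $p$ would give facets
$x'\preceq x\prec y'$ of degree greater than $k$ with $p\in\at{x'}_k^-$ and
$p\in\at{y'}_k^+$. Then $y'\prec p\prec x'$, which is impossible. So
$S(x)\in L_k$. When $k=0$ these sets factorise $u$ into atoms.

Now choose facets $x\prec y$ and $p\in\cl x\cap\cl y$ of degree $k$. Let
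$u=a*_kb$ correspond to $S=S(x)$. Then $p\in\supp a\cap\supp b$, so $p$ occurs
in $z_S=a_k^+=b_k^-$. Since $p$ is a facet of neither support, Lemma
\ref{lem:basic}(iii) shows that it occurs in neither $a_k^-=u_k^-$ nor
$b_k^+=u_k^+$. The complement $S'$ of $S$ has $z_{S'}=u_k^-+u_k^+-z_S$, which
is negative at $p$. So $S'\notin L_k$.

The minimal non-empty members of $L_k$ are disjoint. Let $R$ be their union. If
$R=U_{>k}$, then every member of $L_k$ is a union of minimal ones, and $L_k$ is
closed under complements. Hence $R\in L_k^\circ$, and the inequalities
$T\supseteq T\cap R\subseteq R$ contract $L_k^\circ$.
\end{proof}

We next factorise in all directions at once. Let $p=(p_0,p_1,\dots)$ be a
sequence of natural numbers, almost all zero, and let $m$ be the least index
with $p_m=0$. A \emph{grid of type $p$} in an $\omega$-category $C$ is a
$p_0\times\dots\times p_{m-1}$ array of cells of dimension at most $m$, in
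which neighbours in direction $k$ are $*_k$-composable. For $m=0$ this means
an object. The \emph{degree} of the grid is $\sum p_k$. By the interchange law
a grid has a well defined \emph{composite}.

Grids form the usual multisimplicial nerve of $C$. For $k<m$, a \emph{slab} in
direction $k$ consists of the entries with a fixed $k$-th index. The face
$d_i^k$ composes the slabs $i$ and $i+1$ if $0<i<p_k$. The faces $d_0^k$ and
$d_{p_k}^k$ delete the first and the last slab; when $p_k=1$ this means taking
$t_k$ and $s_k$ respectively. For $k>m$ the faces leave the array unchanged.

\begin{cor}\label{cor:grids}
Let $c$ be a cell of $\bF K$ with shape $(U,u)$. The grids of type $p$ with
composite $c$ correspond bijectively to the families of sequences
\[
 \emptyset=S_0^k\subseteq\dots\subseteq S_{p_k}^k=U_{>k}
 \quad\text{in }L_k(u),\qquad k\geq0 .
\]
If deleting $S_i^k$ leaves a sequence from $\emptyset$ to $U_{>k}$, then this
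deletion describes the face $d_i^k$. Otherwise the composite of that face has
smaller size than $c$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:unfold} we may work in $\nu U$. Both sides are empty unless
$\dim u\leq m$, and then there is no choice for $k\geq m$. A grid amounts to a
factorisation in direction $0$, then a factorisation of each factor in
direction $1$, and so on. So Proposition \ref{prop:cuts} gives the bijection,
with $S_i^k$ the set of elements of degree greater than $k$ in the support of
the first $i$ slabs in direction $k$. The statement on inner faces follows. An
outer face deletes either a slab of identities for $*_k$, which changes nothing
else, or a slab containing elements of degree greater than $k$, which are then
lost from the support.
\end{proof}

Grids of type $p$ are the $\omega$-functors $\nu\theta_p\to C$ for the
following Steiner complex $\theta_p$, of dimension $m$. If $p_0=0$ it is a
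point. Otherwise let $p'=(p_1,p_2,\dots)$. Then $\theta_p$ has vertices
$(0),\dots,(p_0)$, and elements $(i,b)$ of degree $|b|+1$ for $1\leq i\leq p_0$
and $b\in\theta_{p'}$. The boundary $d(i,b)$ is $(i)-(i-1)$ if $|b|=0$, and
$(i,db)$ otherwise.

\begin{lem}\label{lem:theta}
For each $\eta=\pm1$ there are a vertex $y$ of $\theta_p$ and a homomorphism
$h$ of degree $1$, preserving non-negative chains, such that
\begin{equation}\label{eq:h}
 dhb-hdb=\eta(-1)^{|b|}\bigl(\eps(b)y-b\bigr).
\end{equation}
If $\eta=1$ and $p_0>0$, we may take $h(0)\neq0$.
\end{lem}

\begin{proof}
For a point take $h=0$. Otherwise let $y',h'$ be chosen for $\theta_{p'}$ and
$-\eta$, and put $h(i,b)=(i,h'b)$. For $\eta=1$ take $y=(p_0)$ and
$h(i)=\sum_{j>i}(j,y')$. For $\eta=-1$ take $y=(0)$ and
$h(i)=\sum_{j\leq i}(j,y')$. Then \eqref{eq:h} is clear on vertices. On $(i,b)$
it follows from the equation for $h'$, using $h(i)-h(i-1)=-\eta\,(i,y')$ when
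$|b|=0$.
\end{proof}

\section{Branching complexes}\label{sec:branch}

We call an $\omega$-category \emph{positive} if, whenever a cell $c$ is not an
object, neither are $s_1c$, $t_1c$, nor any $*_0$-composite with $c$ as a
factor. Every $\bF K$ is positive, by Theorem \ref{thm:unfold} and Lemma
\ref{lem:basic}(iv). We say that $c$ \emph{leaves} $v$ if $s_0c=v$ and $c$ is
not an object.

Let $\sP$ be the category of pairs $(C,v)$, with $C$ positive and $v$ an
object. Its morphisms are the $\omega$-functors which preserve the base point
and send $1$-cells leaving it to $1$-cells leaving it. They then do the same
for cells of all dimensions. We base $I^n$ and $\nu\theta_p$ at their initial
vertices, and call them the \emph{models}.

The following three complexes are due to Gaucher \cite{G1,G2}. We give the
summands belonging to one object $v$; the complexes of $C$ are the direct sums
over all $v$.

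\begin{Def}
The \emph{branching complex} $C^-(C,v)$ is free in degree $n$ on the morphisms
$x\colon I^n\to(C,v)$ of $\sP$, with boundary
$\partial=\sum_{i=1}^n(-1)^{i+1}\partial_i^-$. Here $\partial_i^-$ is
restriction to the face whose $i$-th coordinate is $(-)$. The cube $x$ is
\emph{thin} if $x\at{e^{\otimes n}}$ has dimension less than $n$. The
\emph{reduced branching complex} $CR^-(C,v)$ is the quotient by the thin cubes
and their boundaries.

The \emph{formal branching complex} $CF^-(C,v)$ is free on $[v]$ in degree $0$.
In degree $n\geq1$ it has a generator $[c]$ for each cell of dimension at most
$n$ leaving $v$, and the relations
\[
 [a*_0b]=[a],\qquad[a*_kb]=[a]+[b]\quad(0<k<n),
\]
where $a$ leaves $v$. Its boundary is $[s_{n-1}c]-[t_{n-1}c]$ for $n\geq2$, and
$[v]$ for $n=1$.
\end{Def}

If $\dim c<n$ then $c=c*_{n-1}c$, so $[c]=0$ in degree $n$. The \emph{merging}
complexes are defined in the same way from final vertices and the faces
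$\partial_i^+$.

\begin{lem}\label{lem:formal}
The group $CF_n^-(\bF K,v)$ is free on the generators of dimension $n$ with
initial vertex $v$. If $K$ is a precubical set, the boundary is
$\sum(-1)^{i+1}\partial_i^-$.
\end{lem}

\begin{proof}
The generators span, because of the relations. For $c=\bF f(u)$ of dimension at
most $n$ leaving $v$, let $\beta(c)$ be the formal sum of the $f(x)$ over the
elements $x$ of degree $n$ in its shape such that $s_0\at x=s_0u$. By Lemma
\ref{lem:glue}(ii), $\beta$ is additive for $*_k$ when $0<k<n$. Also
$\beta(a*_0b)=\beta(a)$, since in the glued shape $s_0a\neq t_0a$, and so
$s_0a\notin\supp b$. Hence $\beta$ is defined on $CF_n^-$, and shows that the
generators are independent. The formula for the boundary comes from applying
$\beta$ to the source and target of a cube.
\end{proof}

It follows that $\psi(x)=[x\at{e^{\otimes n}}]$ defines a natural chain map
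\[
 \psi\colon C^-\to CF^- ,
\]
since by naturality it is enough to check this on the identity of $I^n$. The
map $\psi$ vanishes on thin cubes.

We introduce a fourth complex. Let $B(C,v)$ be free on the grids which are
morphisms $\nu\theta_p\to(C,v)$ of $\sP$. For $p_0>0$ this condition says, by
positivity, that the composite of the first slab in direction $0$ leaves $v$.
The boundary is
\[
 \sum_{k\,:\,p_k>0}(-1)^{p_0+\dots+p_{k-1}}\sum_i(-1)^id_i^k,
 \qquad\text{with the term }d_0^0\text{ omitted.}
\]
A grid of type $(1,\dots,1,0,0,\dots)$ is called a \emph{globe}; in degree $n$
it is a single cell of dimension at most $n$. All other grids are called
\emph{thin}. For these the dimension of $\theta_p$ is less than the degree.

\begin{lem}\label{lem:phi}
There is a natural chain map $\phi\colon B\to CF^-$ which sends a globe $c$ of
degree $n$ to $(-1)^{n(n+1)/2}[c]$, and which identifies $CF^-$ with the
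quotient of $B$ by the thin grids and their boundaries.
\end{lem}

\begin{proof}
A grid has a globe of degree $n$ as a face only if its type is obtained from
that of the globe by adding $1$ in some place $k$. For $k=0<n$ the globes in
its boundary give the relation $[a*_0b]=[a]$, and for $0<k<n$ they give
$[a*_kb]=[a]+[b]$. For $k>n$ they cancel. For $k=n$ the grid is a globe, and we
obtain the boundary of $CF^-$ multiplied by $(-1)^{n+1}$.
\end{proof}

\begin{prop}\label{prop:phi}
For every $\sA$-set $K$ and vertex $v$, the map
$\phi\colon B(\bF K,v)\to CF^-(\bF K,v)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Filter $B$ by the size of the composite of a grid, and $CF^-$ by the size of
the generators in Lemma \ref{lem:formal}. Both filtrations are exhaustive and
bounded below. If $c$ is not a generator, then the generators in $\beta(c)$ are
smaller than $c$, by the first statement of Proposition \ref{prop:frame}. So
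$\phi$ preserves the filtrations, and it is enough to treat the associated
graded complexes.

By Corollary \ref{cor:grids}, the graded complex of $B$ is the direct sum, over
the cells $c$ with $s_0c=v$, of complexes
\begin{equation}\label{eq:tensor}
 Q^0(u)\otimes Q^1(u)\otimes Q^2(u)\otimes\cdots ,
\end{equation}
where $(U,u)$ is the shape of $c$, and almost all factors of a basic tensor
have degree $0$. For $k\geq1$, $Q^k(u)$ is the chain complex of the nerve of
$L_k$, modulo the simplices which do not run from $\emptyset$ to $U_{>k}$. The
complex $Q^0(u)$ is $\bZ$ in degree $0$ if $c=v$. Otherwise it is the relative
chain complex of the pair $(L_0\setminus\{\emptyset\},L_0^\circ)$, with degrees
raised by $1$.

For $k\geq\dim u$, the homology of $Q^k(u)$ is $\bZ$ in degree $0$. For
$k<\dim u$, the poset $L_k$ stays contractible when either of its two ends is
removed, and so
\[
 H_r(Q^k(u))\cong\widetilde H_{r-2}(L_k^\circ),
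\]
with the convention $\widetilde H_{-1}(\emptyset)=\bZ$.

If $c$ is not a generator, one factor of \eqref{eq:tensor} is an acyclic
complex of free abelian groups, by Proposition \ref{prop:frame}. So the product
is acyclic. If $c$ is a generator of dimension $n$, condition (a) shows that
$L_k^\circ$ is empty for all $k<n$. The homology of \eqref{eq:tensor} is then
$\bZ$ in degree $n$, generated by the globe $c$, and $\phi$ takes this to
$\pm[c]$.
\end{proof}

\begin{lem}\label{lem:models}
On each model, the complexes $C^-$, $CF^-$ and $B$ have zero homology in
positive degrees.
\end{lem}

\begin{proof}
By Proposition \ref{prop:phi} we need not consider $B$. The other two complexes
vanish in positive degrees on a point. So let the model be $\nu U$, with base
point $v$, where $U=\square^n$ with $n\geq1$, or $U=\theta_p$ with $p_0\geq1$.

By Lemma \ref{lem:formal}, $CF^-$ is the augmented chain complex of
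$\Delta^{n-1}$ or of $\theta_{p'}$, up to sign and a shift of degree. It is
acyclic, in the second case by Lemma \ref{lem:theta}.

For $C^-$ we use a morphism $H\colon U\otimes\square^1\to U$ with
$H(b\otimes(-))=b$ and $H(v\otimes e)\neq0$. For $\theta_p$, take $\eta=1$ in
Lemma \ref{lem:theta}, and put $H(b\otimes e)=hb$ and $H(b\otimes(+))=\eps(b)y$.
For $\square^n$, apply to the last two factors the connection
$\square^1\otimes\square^1\to\square^1$. This has $(-)$ as a two-sided unit,
sends $(+)\otimes(+)$ to $(+)$, and sends the other three elements to zero.

By Theorem \ref{thm:steiner}, a generator of $C_r^-$ is a morphism
$x\colon\square^r\to U$ which sends the initial vertex to $v$ and is non-zero
on each edge at that vertex. Then $\kappa x=H(x\otimes1)$ is a generator of
$C_{r+1}^-$, and $\partial\kappa x=\kappa\partial x+(-1)^rx$. So every cycle is
a boundary.
\end{proof}

\section{The thin elements theorem}\label{sec:main}

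We can now reach the result of the title.

\begin{thm}\label{thm:main}
Let $K$ be a precubical set, a globular set, or more generally any $\sA$-set.
Then the quotient map
\[
 C^-(\bF K)\to CR^-(\bF K)
\]
is a quasi-isomorphism, and every cycle of $C^-(\bF K)$ which is a linear
combination of thin cubes is a boundary. The same holds for the merging
complex.
\end{thm}

\begin{rem}
The proof goes through grids because the singular cubes with a given interior
are hard to list: their faces involve factorisations in different directions,
nested inside one another. In a grid the directions are independent, as
\eqref{eq:tensor} shows.
\end{rem}

The passage from cubes to grids does not need freeness.

\begin{thm}\label{thm:compare}
On the category $\sP$ there is a natural chain homotopy equivalence
$g\colon B\to C^-$ with $\psi g=\phi$. Further, $\psi$ induces a natural
isomorphism of chain complexes $CR^-\cong CF^-$.
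\end{thm}

\begin{proof}
We use the theorem of acyclic models \cite{EM} in the following form. Let
$F,F'$ be functors to chain complexes in degrees $\geq0$. Suppose that each
$F_n$ is a direct sum of functors $\bZ\Hom(M,-)$ with $M$ a model, and that
$H_nF'(M)=0$ for all $n>0$ and all models $M$. Then each natural map
$H_0F\to H_0F'$ is induced by a natural chain map, which is unique up to
natural homotopy.

The first hypothesis holds for $B$ and $C^-$ by definition. The second holds
for $B$, $C^-$ and $CF^-$ by Lemma \ref{lem:models}. All three have the same
$H_0$, namely $0$ if some cell leaves $v$ and $\bZ$ otherwise. So there are
natural, mutually inverse, homotopy equivalences $g\colon B\to C^-$ and
$g'\colon C^-\to B$, and a natural homotopy from $\psi g$ to $\phi$. On the
grids of a type $p$ of degree $n$, this homotopy is determined by an element of
$CF_{n+1}^-(\nu\theta_p)=0$. Hence $\psi g=\phi$.

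Let $\pi\colon C^-\to CR^-$ be the quotient map, and write $\psi=\bar\psi\pi$.
If $p$ is a thin type of degree $n$, then all $n$-cubes of $\nu\theta_p$ are
thin. By naturality $g$ sends thin grids to combinations of thin cubes. So by
Lemma \ref{lem:phi} there is $\bar g\colon CF^-\to CR^-$ with
$\bar g\phi=\pi g$. From $\psi g=\phi$ we get $\bar\psi\bar g=1$.

Finally write $1-gg'=\partial s+s\partial$ with $s$ natural. All $(n+1)$-cubes
of $I^n$ are thin, so $\pi s=0$. Hence $\pi=\pi gg'=\bar g\phi g'$. Thus
$\bar g$ is surjective, and is inverse to $\bar\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:phi} and Theorem \ref{thm:compare}, $\psi$ is a
quasi-isomorphism on each $(\bF K,v)$, and therefore so is $\pi$. A cycle made
of thin cubes is sent to zero by $\pi$, and so is a boundary.

Replacing $d$ by $-d$ preserves the class of Steiner complexes. It takes
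$\nu U$ to the $\omega$-category with all sources and targets exchanged, and it
takes $\square^n$ to itself with $(-)$ and $(+)$ exchanged. So the merging
complex of $\bF K$ is the branching complex of $\bF K'$ for another $\sA$-set
$K'$, with the same thin cubes.
\end{proof}

The \emph{outgoing link} $\operatorname{Lk}(v)$ of a vertex of a precubical set
is the semi-simplicial set whose $(n-1)$-simplices are the $n$-cubes with
initial vertex $v$, and whose faces are the $\partial_i^-$.

\begin{cor}
For every precubical set $K$ and all $n\geq0$,
\[
 H_n\bigl(C^-(\bF K)\bigr)\cong
 \bigoplus_{v\in K_0}\widetilde H_{n-1}(\operatorname{Lk}(v)).
\]
In particular the branching homology vanishes above the dimension of $K$, and
is finitely generated if $K$ is finite.
\end{cor}

\begin{proof}
The map $\psi$ is a quasi-isomorphism, and Lemma \ref{lem:formal} describes its
target.
\end{proof}

\begin{rem}
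Freeness in the sense of polygraphs would not be enough. Let $C$ have two
objects $v,w$, one arrow $a\colon v\to w$, and one generating $3$-cell from $a$
to $a$. The grids of $C(v,w)$ form the double bar construction on $\mathbb N$,
which is a $K(\bZ,2)$; this is the standard example of
\cite[\S22.4]{Poly}. The complex $B(C,v)$ computes its reduced homology with
degrees raised by $1$. So $H_5(C^-(C))=\bZ$ by Theorem \ref{thm:compare},
although every $5$-cube of $C$ is thin.
\end{rem}

\section{Globular homology and directed paths}\label{sec:glob}

The Street nerve $ND$ of an $\omega$-category $D$ has as $n$-simplices the
$\omega$-functors $\nu\Delta^n\to D$ \cite{Str}. Such a simplex is \emph{thin}
if the image of the top atom has dimension less than $n$. For $n\geq1$,
Gaucher's \emph{globular homology} of $C$ in degree $n+1$ is the sum of the
groups $H_n(NC(v,w))$ over all pairs of objects. The conjecture of \cite{G3}
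asks that thin cycles be boundaries here too, for $C$ free on a precubical or a
globular set.

\begin{example}
Take two copies of the boundary of the $3$-cube, and form $K$ by identifying
the final vertex of the first with the initial vertex of the second. Let $v,w$
be the two ends of $K$. Then $\bF K(v,w)=E\times E$, where $E$ is the free
category on the hexagon formed by the six edge paths across a $3$-cube and the
six squares between them. So $N(\bF K(v,w))$ has the homotopy type of a torus.
As $E\times E$ is a $1$-category, all $2$-simplices are thin. The fundamental
class is therefore represented by a thin cycle which is not a boundary.

For a globular example, replace each boundary of a cube by a pair of parallel
$2$-cells. Then $E$ is free on two parallel arrows, and the same argument
applies.
\end{example}

To describe the globular homology, call a \emph{necklace} a precubical set
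$W=\square^{n_1}\vee\dots\vee\square^{n_r}$, with $r\geq0$ and $n_i\geq1$, in
which the final vertex of each cube is the initial vertex of the next. The
objects of the \emph{cube chain category} $\Ch(K;v,w)$ are the maps $W\to K$
from necklaces which send the two ends to $v,w$. Its morphisms are the
end-preserving maps over $K$. Ziemia\'nski \cite{Zie} proved that its nerve is
weakly equivalent to the space of directed paths from $v$ to $w$ in the
geometric realisation of $K$.

\begin{thm}\label{thm:glob}
For every precubical set $K$ and vertices $v,w$,
\[
 H_*\bigl(N(\bF K(v,w))\bigr)\cong H_*\bigl(\Ch(K;v,w)\bigr).
\]
This is therefore the homology of the space of directed paths from $v$ to $w$.
\end{thm}

Let $G(D)$ be the complex of all grids in an $\omega$-category $D$, with no
base point and no face omitted. The next lemma is a homological form of the
comparison in \cite{AM}.

\begin{lem}\label{lem:street}
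The complex $G(D)$ is naturally homotopy equivalent to the chain complex of
$ND$.
\end{lem}

\begin{proof}
We use acyclic models, with models $\nu U$ for $U=\theta_p$ and $U=\Delta^m$.
Both functors are free on these, and have the same $H_0$. Each such $U$ has a
homotopy \eqref{eq:h} with $\eta=1$. For $\Delta^m$, take $y$ to be the last
vertex, and let $h$ append $y$ to a simplex, giving zero if it is already
present.

A simplex $x\colon\Delta^n\to U$ extends to $\Delta^{n+1}$ by $(n+1)\mapsto y$
and $(b,n+1)\mapsto hx(b)$. This cone construction shows that $N\nu U$ has the
homology of a point.

There is a chain map $G(\nu U)\to U$ sending a globe $u$ of degree $n$ to
$(-1)^{n(n-1)/2}u_n$, and thin grids to zero. It is a quasi-isomorphism by the
proof of Proposition \ref{prop:phi}, with $Q^0$ now defined in the same way as
the other $Q^k$. So $G(\nu U)$ also has the homology of a point.
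\end{proof}

\begin{lem}\label{lem:necklace}
If $W$ is a necklace with ends $s,t$, then $N(\bF W(s,t))$ has the homology of
a point.
\end{lem}

\begin{proof}
We may suppose $s\neq t$, and regard $W$ as a Steiner complex. There is a
homomorphism $h$, preserving non-negative chains, with $hs=0$ and
$dhb+hdb=b-\eps(b)s$. On $\square^1$ let $h(+)=e$, the other values being zero.
On $\square^1\otimes\square^{n-1}$ put
$h(a\otimes b)=ha\otimes b+\eps(a)\,(-)\otimes hb$. On a necklace use this on
each cube, adding to the value at a vertex the values at the final vertices of
the preceding cubes.

The $\omega$-category $\bF W(s,t)$ is $\nu V$, where $V_k=W_{k+1}$ for $k>0$,
and $V_0$ consists of the $1$-chains whose boundary is a multiple of $t-s$, the
augmentation being that multiple. So an $n$-simplex of its nerve is a morphism
$x\colon\Delta^n\to V$. Extend $x$ over a new first vertex $o$ by
$o\mapsto ht$ and $(o,b)\mapsto hx(b)$. This cone construction proves the
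lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glob}]
Write $G_K$ for $G(\bF K(v,w))$, and similarly $G_W$ for a necklace with its
two ends. Let $T$ be the homotopy colimit of the $G_W$ over $\Ch(K;v,w)$, that
is, the total complex of $\bigoplus_{W_0\to\dots\to W_r}G_{W_0}$. By Lemmas
\ref{lem:street} and \ref{lem:necklace}, $T$ has the homology of $\Ch(K;v,w)$.
It remains to show that the natural map $T\to G_K$ is a quasi-isomorphism.

Grids in $\bF K(v,w)$ are the grids in $\bF K$ from $v$ to $w$ with $p_0=1$.
Filter both complexes by the size of the composite. By Theorem
\ref{thm:unfold} and Corollary \ref{cor:grids}, the graded map is a direct sum
over the cells $(U,u,f)$ from $v$ to $w$. The summand for this cell is the
tensor product of
\[
 Q^1(u)\otimes Q^2(u)\otimes\cdots
\]
with the augmentation of the chain complex of the category of end-preserving
factorisations $U\to W\to K$ of $f$ through necklaces.

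We apply Proposition \ref{prop:frame}. If $U$ has frame dimension at least $1$,
the displayed complex is acyclic. Otherwise $U$ is itself a necklace, and the
category of factorisations has an initial object. In both cases the summand is
a quasi-isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Poly} D. Ara, A. Burroni, Y. Guiraud, P. Malbos, F. M\'etayer and
S. Mimram, \emph{Polygraphs: from rewriting to higher categories}, London Math.
Soc. Lecture Note Series 495, Cambridge University Press, 2025.

\bibitem{AM} D. Ara and G. Maltsiniotis, Comparaison des nerfs
$n$-cat\'egoriques, \emph{Algebr. Geom. Topol.} 22 (2022).

\bibitem{BH} R. Brown and P. J. Higgins, On the algebra of cubes, \emph{J. Pure
Appl. Algebra} 21 (1981) 233--260.

\bibitem{BS} R. Brown and R. Street, Covering morphisms of crossed complexes
and of cubical omega-groupoids are closed under tensor product, arXiv preprint,
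September 2010.

\bibitem{Cam} T. Campion, An $(\infty,n)$-categorical pasting theorem,
arXiv:2311.00200.

\bibitem{Cha} C. Chanavat, A strengthened $(\infty,n)$-categorical pasting
theorem, arXiv:2603.22242.

\bibitem{EM} S. Eilenberg and S. Mac Lane, Acyclic models, \emph{Amer. J.
Math.} 75 (1953) 189--199.

\bibitem{G1} P. Gaucher, Homotopy invariants of higher dimensional categories
and concurrency in computer science, \emph{Math. Structures Comput. Sci.} 10
(2000); arXiv:math/9902151.

\bibitem{G2} P. Gaucher, Combinatorics of branchings in higher dimensional
automata, \emph{Theory Appl. Categ.} 8 (2001); arXiv:math/9912059.

\bibitem{G3} P. Gaucher, About the globular homology of higher dimensional
automata, \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 43 (2002);
arXiv:math/0002216.

\bibitem{G4} P. Gaucher, The branching nerve of HDA and the Kan condition,
\emph{Theory Appl. Categ.} 11 (2003); arXiv:math/0103011.

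\bibitem{Gou} E. Goubault, \emph{The geometry of concurrency}, PhD thesis, 1995.

\bibitem{Gue} L. Guetta, Polygraphs and discrete Conduch\'e $\omega$-functors,
\emph{Higher Structures} 4 (2020).

\bibitem{Had} A. Hadzihasanovic, \emph{Combinatorics of higher-categorical
diagrams}, arXiv:2404.07273.

\bibitem{Hen} S. Henry, Regular polygraphs and the Simpson conjecture,
arXiv:1807.02627.

\bibitem{Pratt} V. Pratt, Modeling concurrency with geometry, \emph{Proc. 18th
ACM Symposium on Principles of Programming Languages} (1991) 311--322.

\bibitem{St93} R. Steiner, The algebra of directed complexes, \emph{Appl.
Categ. Structures} 1 (1993) 247--284.

\bibitem{St04} R. Steiner, Omega-categories and chain complexes, \emph{Homology
Homotopy Appl.} 6 (2004) 175--200.

\bibitem{Str} R. Street, The algebra of oriented simplexes, \emph{J. Pure Appl.
Algebra} 49 (1987) 283--335.

\bibitem{Zie} K. Ziemia\'nski, Spaces of directed paths on pre-cubical sets II,
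\emph{J. Appl. Comput. Topol.} 4 (2020) 45--78.

\end{thebibliography}

\end{document}
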